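\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\def\bC{\mathbb C}
\def\bD{\mathbb D}
\def\bT{\mathbb T}

\begin{document}

\title{From Blaschke products to lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

One way of comparing planar ``shapes'' in pattern recognition, going back
to Kirillov \cite{Ki} and to Sharon and Mumford \cite{SM}, is to encode
each of them by a self-map of the unit circle. Write $\bD$ for the open
unit disk, $\bT$ for its boundary, and
$\bD_+:=\hat\bC\setminus\ol{\bD}$. A Jordan curve $\Gamma\subset\bC$
divides the sphere $\hat\bC$ into an interior $\Omega_-$ and an exterior
$\Omega_+$. Choose Riemann maps $\Phi_-\colon\bD\to\Omega_-$ and
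$\Phi_+\colon\bD_+\to\Omega_+$, with $\Phi_+(z)=az+O(1)$ at infinity and
$a>0$. By Carath\'eodory's theorem they extend to homeomorphisms of the
closures. The {\it fingerprint} of $\Gamma$ is
$$
k:=\Phi_+^{-1}\circ\Phi_-\colon\bT\to\bT,
$$
taken up to right composition with an automorphism of $\bD$. For smooth
curves this encoding is described by the following result of \cite{Ki},
a form of the conformal welding theorem. We quote it as background only.

\begin{theorem}\label{t:weld}
Every orientation preserving $C^\infty$-diffeomorphism of $\bT$ is the
fingerprint of a smooth Jordan curve, which is unique up to the maps
$z\mapsto az+b$, $a>0$, $b\in\bC$.
\end{theorem}

Ebenfelt, Khavinson and Shapiro \cite[Theorem 3.1]{EKS} proved that an
$n$th root of a Blaschke product $B$ of degree $n$ is always the
fingerprint of a polynomial lemniscate of degree $n$. The difficulty is
to write $B=P\circ f$, with $P$ a polynomial of degree $n$ and $f$
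univalent in $\bD$. The proof in \cite{EKS} applies Brouwer's invariance
of domain to spaces of lemniscates and of Blaschke products, and uses a
theorem of Beardon, Carne and Ng on critical values. Richards \cite{Ri1}
obtained the factorization by classifying configurations of level
curves. Lowther and Speyer \cite{LS} factored much more general
functions, but without control of the degree (cf.\ the account in
\cite[\S1]{Ri2}). The simplest earlier proof known to us is that of
Younsi \cite{Yo}. He welds two disks along $\sqrt[n]{B}$ into an abstract
Riemann surface, and the uniformization theorem then supplies $f$.

In this paper we obtain $f$ directly, with no welding, Riemann surfaces
or parameter spaces. The idea is that a monic polynomial is a Blaschke
product for a disk of infinite radius. Applying the Riemann mapping
theorem to a star-shaped set $\{|B|<R\}$, $R>1$, turns $B$ into a Blaschke
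product for a larger disk (Proposition \ref{p:step}). Suitably
normalized, all such changes of variable are bounded by $4n$, so the
radius can be pushed to infinity (Theorem \ref{t:model}). Besides the
Riemann mapping theorem, which is already needed to define a fingerprint,
this rests on two familiar facts (see \cite{Ah}). A uniformly bounded
sequence of analytic functions in $\bD$ has a locally uniformly
convergent subsequence (Montel), and a nonconstant locally uniform limit
of univalent functions is univalent (Hurwitz).

The pattern of the argument, in which compactness gives an extremal map
and any map short of the goal can be improved, is borrowed from the
Fej\'er--Riesz proof of the Riemann mapping theorem. Rescaling the
Riemann maps of larger and larger domains is an idea of Koebe.

Section \ref{s:model} contains the factorization. In Section \ref{s:fp}
we deduce the theorem of Ebenfelt, Khavinson and Shapiro from it, along
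the lines of \cite{EKS,Yo}. Section \ref{s:rem} consists of complements
that are not needed for the proof.

\section{Blaschke products and their polynomial models}\label{s:model}

A Blaschke product of degree $n\geq1$ is a function
\begin{equation}\label{e:bp}
B(z)=\lambda\prod_{j=1}^n[z,a_j],\qquad
[z,a]:=\frac{z-a}{1-\bar az},
\end{equation}
where $\lambda\in\bT$ and the points $a_j\in\bD$ need not be distinct. We
have $|B|<1$ in $\bD$, $|B|=1$ on $\bT$ and $|B|>1$ in $\bD_+$.
Logarithmic differentiation gives
\begin{equation}\label{e:logder}
\frac{zB'(z)}{B(z)}=\sum_{j=1}^n\frac{1-|a_j|^2}{|z-a_j|^2}>0,
\qquad z\in\bT.
\end{equation}
We shall use the maximum principle in the following form: if $h$ is
analytic and zero-free in a domain and $|h|\to1$ at the boundary, then
$h$ is a unimodular constant (consider $h$ and $1/h$).

It is a standard device to turn a function on one of its sublevel sets
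into a Blaschke product by means of a Riemann map
(cf.\ \cite[\S2]{EKS}). We apply it to a Blaschke product itself, at a
level greater than one.

\begin{proposition}\label{p:step}
For any $b_1,\ldots,b_n\in\bD$ there are a number $r\in(0,1)$ and a
univalent map $\psi$ of $\bD$ into $\bD$, with $\psi(0)=0$, such that
\begin{equation}\label{e:step}
\prod_{j=1}^n[\psi(z),\psi(b_j)]=r^n\prod_{j=1}^n[z,b_j],\qquad z\in\bD.
\end{equation}
\end{proposition}

\begin{proof}
Let $C(z):=\prod_j[z,b_j]$. By \eqref{e:logder}, the real part of $zC'/C$
is positive in some annulus $1\leq|z|\leq1+\delta$, so $|C|$ increases
there along each ray from the origin. Choose $r<1$ so close to $1$ that
$|C|>r^{-n}$ on the compact subset $\{|z|\geq1+\delta\}\cup\{\infty\}$ of
$\bD_+$. Then
$$
\Omega:=\{z\colon|C(z)|<r^{-n}\}
$$
is a bounded star-shaped domain containing $\ol{\bD}$. Let $\psi$ map
$\Omega$ conformally onto $\bD$, with $\psi(0)=0$. The two sides of
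\eqref{e:step} are analytic in $\Omega$, have the same zeros with the same
multiplicities, and tend to $1$ in modulus at $\partial\Omega$. Their
quotient is therefore a unimodular constant. Replacing $\psi$ by
$\mu\psi$, $\mu\in\bT$, multiplies this constant by $\mu^n$, so we can
make it equal to $1$.
\end{proof}

\begin{theorem}\label{t:model}
For every Blaschke product $B$ of degree $n$ there are a monic polynomial
$P$ of degree $n$ and a univalent function $f$ in $\bD$ such that
$B=P\circ f$.
\end{theorem}

\begin{proof}
Write $B$ as in \eqref{e:bp}. Let $E$ be the set of those $s\in[0,1]$ for
which some univalent function $f$ in $\bD$ satisfies $f(0)=0$,
$s|f|\leq1$ and
\begin{equation}\label{e:main}
\prod_{j=1}^n\bigl(f(z)-f(a_j)\bigr)
=B(z)\prod_{j=1}^n\bigl(1-s^2\,\ol{f(a_j)}\,f(z)\bigr),\qquad z\in\bD.
\end{equation}
(The radius mentioned in the introduction is $1/s$.) Taking $f(z)=\mu z$
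with $\mu^n=\lambda$, we see that $1\in E$. It suffices to show that
$0\in E$, for then $P(w):=\prod_j(w-f(a_j))$ is the required polynomial.

{\it The set $E$ is closed.} The right side of \eqref{e:main} has modulus
at most $2^n$, so each value of $f$ lies within distance $2$ of one of
the points $f(a_j)$. The interval $\{|f(z)|\colon z\in\bD\}$ contains $0$
and is thus covered by $n$ intervals of length $4$. Hence
\begin{equation}\label{e:bound}
|f|\leq4n.
\end{equation}
If $s_m\in E$ and $s_m\to s$, then by Montel's theorem a subsequence of
the corresponding functions converges locally uniformly. Its limit $f$
satisfies $f(0)=0$, $s|f|\leq1$ and \eqref{e:main}. Were $f$ constant, it
would vanish identically, and \eqref{e:main} would give $B\equiv0$. So
$f$ is univalent by Hurwitz's theorem, and $s\in E$.

{\it No positive element of $E$ is the smallest.} For $s>0$, the
conditions on $f$ say exactly that $\varphi:=sf$ is a univalent map of
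$\bD$ into $\bD$ with $\varphi(0)=0$ and
\begin{equation}\label{e:phi}
\prod_{j=1}^n[\varphi(z),\varphi(a_j)]=s^nB(z).
\end{equation}
Apply Proposition \ref{p:step} to the points $b_j:=\varphi(a_j)$. Then
$\psi\circ\varphi$ has the same properties with $rs$ in place of $s$, and
so $rs\in E$.

It follows that $\min E=0$.
\end{proof}

\section{Lemniscates with prescribed fingerprints}\label{s:fp}

Let $P$ be a polynomial of degree $n$. As in \cite{EKS}, the set
$\Gamma=\{|P|=1\}$ is called a {\it proper lemniscate of degree $n$} if
$P'\neq0$ on $\Gamma$ and $\{|P|<1\}$ is connected. The first condition
makes $\Gamma$ a finite union of disjoint analytic Jordan curves. By the
maximum principle, $\{|P|>1\}$ has no bounded component and hence is
connected. Thus the complement of $\Gamma$ has just two components, and
$\Gamma$ is a single Jordan curve with interior $\Omega_-=\{|P|<1\}$.

\begin{theorem}[Ebenfelt--Khavinson--Shapiro]\label{t:EKS}
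Let $B$ be a Blaschke product of degree $n$, and let $k\colon\bT\to\bT$ be
any continuous branch of $\sqrt[n]{B}$. Then $k$ is the fingerprint of a
proper lemniscate $\Gamma$ of degree $n$. Every Jordan curve
$\tilde\Gamma\subset\bC$ with the same fingerprint has the form
$T(\Gamma)$, where $T(z)=az+b$, $a>0$, $b\in\bC$.
\end{theorem}

\begin{proof}
We dispose of uniqueness first, by the usual argument (cf.\ \cite{EKS}).
Suppose that a proper lemniscate $\Gamma$ and a Jordan curve
$\tilde\Gamma$ both have fingerprint $k$. Their Riemann maps can be
chosen so that $\Phi_-=\Phi_+\circ k$ and
$\tilde\Phi_-=\tilde\Phi_+\circ k$ on $\bT$. The two maps
$\tilde\Phi_\pm\circ\Phi_\pm^{-1}$ then agree on $\Gamma$, and together
they define a continuous function $T$ on $\bC$, analytic off $\Gamma$,
with $T(\Gamma)=\tilde\Gamma$. As $\Gamma$ is an analytic curve, $T$ is
entire by Morera's theorem. At infinity $T(z)=az+O(1)$ with $a>0$, so
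$T(z)=az+b$.

For existence, take $P$ and $f$ from Theorem \ref{t:model} and put
$\Gamma:=\{|P|=1\}$. Roots will be counted with multiplicity. For
$w\in\bD$, the equation $B=w$ has $n$ roots in $\bD$. The univalent map
$f$ carries them to $n$ roots of $P=w$, that is, to all of them. Hence
$\{|P|<1\}=f(\bD)$, a connected set. By \eqref{e:logder} and the argument
principle, $zB'$ has as many zeros in $\bD$ as $B$ does, so $B'$ has
$n-1$. Since $B'=(P'\circ f)f'$, all $n-1$ zeros of $P'$ lie in $f(\bD)$,
and none on $\Gamma$. Thus $\Gamma$ is proper, and we may take
$\Phi_-=f$.

The function $P(\Phi_+(z))/z^n$ is analytic and zero-free in $\bD_+$,
unimodular on $\bT$, and positive at infinity. It is therefore equal to
$1$, and $k_0:=\Phi_+^{-1}\circ\Phi_-$ satisfies
\begin{equation}\label{e:root}
k_0^n=P\circ\Phi_+\circ k_0=P\circ\Phi_-=B\qquad\text{on }\bT.
\end{equation}
By continuity, $k=\omega k_0$ for a constant $\omega$ with $\omega^n=1$.
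The rotated curve $\omega\Gamma$ is again a proper lemniscate of degree
$n$. It has Riemann maps $\omega\Phi_-(z)$ and $\omega\Phi_+(z/\omega)$,
so its fingerprint is $\omega k_0=k$.
\end{proof}

\begin{remark}
The same computation gives the easy converse \cite[Theorem 2.2]{EKS}. Any
proper lemniscate is defined by a polynomial $P$ with positive leading
coefficient, and the first two equalities in \eqref{e:root} hold for it.
If $\xi_1,\ldots,\xi_n$ are the zeros of $P$, then $P\circ\Phi_-$ is a
unimodular multiple of $\prod_j[z,\Phi_-^{-1}(\xi_j)]$ by the maximum
principle.
\end{remark}

\section{Further remarks}\label{s:rem}

The extremal argument of Section \ref{s:model} can be run as an
iteration, with an explicit choice of $r$ at every stage.

\begin{proposition}\label{p:iter}
Let $\rho\in(0,1)$, and suppose that $|B|\leq\rho$ at every critical
point of $B$ in $\bD$. Starting from $s_0=1$, the passage from $s$ to
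$rs$ in the proof of Theorem \ref{t:model} can be repeated so as to give
solutions $f_m$ of \eqref{e:main} with $s=s_m$, where
$s_m^n=\rho^{2^m-1}$. The polynomials $P_m(w):=\prod_j(w-f_m(a_j))$
satisfy
$$
\sup_{\bD}|P_m\circ f_m-B|\leq(1+16n^2s_m^2)^n-1.
$$
\end{proposition}

\begin{proof}
Given $f_m$, put $\varphi:=s_mf_m$, $C(z):=\prod_j[z,\varphi(a_j)]$ and
$\sigma:=s_m^n\rho=\rho^{2^m}$. By \eqref{e:phi}, we have
$C\circ\varphi=s_m^nB$. So the $n-1$ critical points of $C$ in $\bD$ are
the images of those of $B$, and $|C|\leq\sigma$ at each of them. In view
of \eqref{e:logder} and the symmetry $C(1/\bar z)=1/\ol{C(z)}$, the
rational function $C$ is an unbranched covering over
$\sigma<|w|<1/\sigma$. The radial deformation of $1\leq|w|<1/\sigma$ onto
$\bT$ therefore lifts to a deformation retraction of
$\Omega:=\{z\in\hat\bC\colon|C(z)|<1/\sigma\}$ onto $\ol{\bD}$. Thus
$\Omega$ is a simply connected domain. It omits a neighborhood of the
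poles of $C$, so it can be mapped conformally onto $\bD$. The proof of
Proposition \ref{p:step} now applies with $r^n=\sigma$, and gives
$s_{m+1}^n=\sigma s_m^n=\rho^{2^{m+1}-1}$. The estimate follows from
\eqref{e:main} and \eqref{e:bound}.
\end{proof}

Two comments on related work are in order.

(i) The problem of reconstructing a lemniscate from its fingerprint was
raised in \cite[\S4]{EKS}. Richards and Younsi \cite{RY} found explicit
formulas for $P$ when $n\leq3$, and when the zeros of $B$ are equally
spaced on a circle centered at the origin. Proposition \ref{p:iter}
applies to every $B$. It requires one Riemann map per stage, and each
limit point of the normal family $\{f_m\}$ gives a factorization
$B=P\circ f$. We have not tested it numerically.

(ii) Younsi's welding argument also characterizes the fingerprints of
rational lemniscates \cite[\S3]{Yo}. The proof given here is adapted to
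the polynomial case treated in \cite{EKS}, and we make no claim about
that extension.

\end{document}
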